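\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\h}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\bg}{\partial_{\mathrm g}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\mathrm{red}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\DS}{\mathrm{DS}}
\newcommand{\NIC}{\mathrm{NIC}}
\newcommand{\bd}{\mathrm{bd}}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
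\newtheorem{defi}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short construction of symbolic dynamics]{A short construction of symbolic dynamics for the geodesic flow on cusped hyperbolic orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pohl constructed cross sections, codings with finite alphabet and piecewise M\"obius boundary maps for the geodesic flow on $\Gamma\backslash\h$, where $\Gamma$ is a geometrically finite Fuchsian group with a cusp whose Ford domain satisfies a certain condition~(A). We give a short proof of her results. The base of the cross section is defined directly as the orbit of finitely many vertical lines, and the Jordan curve theorem shows that the lines in this orbit are disjoint. No gluing along vertex cycles and no decomposition of the unit tangent bundle is needed. Neither is condition~(A), so the results hold for all non-elementary geometrically finite Fuchsian groups with a cusp.
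\end{abstract}

\maketitle

\section{Introduction}

Artin \cite{Artin} described the geodesics on the modular surface by continued fractions, and Series \cite{Series} derived this description from the way in which geodesics cut the Farey tessellation. Through the work of Mayer \cite{Mayer} and of Lewis and Zagier \cite{LZ}, the resulting transfer operators were linked to the Selberg zeta function and to Maass cusp forms. To obtain such links for other Fuchsian groups one needs a substitute for the Farey tessellation. Pohl \cite{P} provided one for a large class of groups with cusps. In this article we give a short proof that her construction works, and we remove its geometric hypothesis.

\subsubsection*{The construction prior to this article}
The method, known as cusp expansion, was carried out for $\Gamma_0(p)$ by Hilgert and Pohl \cite{HP}, and in general in \cite{Pdiss,P}. It builds on ideas of Vulakh \cite{Vulakh}. The Ford domain is cut into precells, which are glued along vertex cycles to form cells. A case analysis shows that the cells tessellate the hyperbolic plane. Then a fundamental set in the unit tangent bundle is cut up and reassembled to obtain representatives for the cross section. The gluing requires the following condition.
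\begin{equation}\tag{A}\label{A}
\text{The highest point of each relevant isometric sphere is interior to its side.}
\end{equation}
Not every group satisfies \eqref{A}, see \cite[Section~3]{P}. The construction underlies the transfer operator approach to Maass cusp forms in \cite{Pmcf}. Pohl and Wabnitz \cite{PW} axiomatized its outcome, and Wabnitz \cite{W} applied it to groups without cusps, still under a condition of the form~\eqref{A}. We know of no earlier proof of the general result other than that of \cite{Pdiss,P}.

\subsubsection*{Main properties proved here}
Let $\Gamma$ be any non-elementary geometrically finite Fuchsian group for which $\infty$ is cuspidal. We define a set $\wh\CS$ of unit tangent vectors of $\Gamma\backslash\h$, which is the one of \cite{P} whenever \eqref{A} holds, and prove the following.
\begin{itemize}
\item The set $\wh\CS$ is a cross section with respect to a measure $\mu$ if and only if an explicit set $\NIC$ of geodesics is $\mu$-null (Theorem~\ref{cross}; this is \cite[Theorem~8.15]{P}).
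\item Each choice of vertical representatives yields a symbolic dynamics with a finite alphabet of labels formed from elements of $\Gamma$. Every periodic geodesic is coded, and its coding is unique up to shifts (Theorem~\ref{coding}, Corollary~\ref{periodic}; cf.\ \cite[Section~8.2]{P}).
\item For each such choice, the reduced cross section has the same properties, and its first return map is conjugate to a piecewise M\"obius map on a subset of $\R^2$. For suitable choices, which always exist, the future part of the coding has a generating function on a subset of $\R$ (Theorems~\ref{redcross} and~\ref{arith}, Proposition~\ref{gen}; cf.\ \cite[Section~9]{P}).
\item All data are obtained from the Ford domain in finitely many steps, and the transfer operators are finite sums (Remark~\ref{effective}, Section~\ref{sec_to}).
\end{itemize}
One formula of \cite{P} needs a correction for some choices of representatives, see Remark~\ref{correction}.

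\subsubsection*{The method and its sources}
We reverse the order of the construction. First we write down the lines on which the cross section is based, called walls. Each wall can be bent, keeping its endpoints, so that it meets only those translates of the Ford region which belong to its endpoints. Hence two walls cannot cross. The cells are then the components of the complement of the walls, and a set of representatives amounts to a choice of one oriented wall from each orbit. The dynamical statements follow from the nesting of half-planes.

The cross section, its labels and its reduction are due to Pohl. Passing from the Ford tessellation to a dual decomposition into ideal polygons is the idea behind the canonical decompositions of Epstein and Penner \cite{EP} and of Bowditch and Epstein \cite{BE}, and the bent walls are the dual arcs familiar from that theory. Lutz \cite{Lutz} treats cone points and funnels, with other cells in the funnels. Our use of half-planes is close to the sets of branches of \cite{PW}. We use no result from any of these papers. Apart from elementary facts, the only input is the classical Proposition~\ref{ford} on Ford domains, from which \cite{P} starts as well.

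\subsubsection*{Outline of this article}
Section~\ref{sec_prelim} contains the background, and Section~\ref{sec_sketch} the construction with examples. Section~\ref{sec_walls} is the geometric part of the proof. Sections~\ref{sec_geom} and~\ref{sec_red} treat the cross section and its reduction, and Section~\ref{sec_to} records the transfer operators.

\section{Preliminaries}\label{sec_prelim}

\subsection{Hyperbolic orbifolds}
Let $\h$ be the upper half-plane, $S\h$ its unit tangent bundle, and $\bg\h=\R\cup\{\infty\}$ its geodesic boundary. For $U\subseteq\h$ we write $\bg U$ for the set of limit points of $U$ in $\bg\h$. Geodesics have unit speed, their images are called \emph{lines}, and $\gamma_v$ is the geodesic with $\gamma_v'(0)=v$.

Throughout, $\Gamma\subseteq\PSL_2(\R)$ is a geometrically finite Fuchsian group whose stabilizer $\Gamma_\infty$ of $\infty$ is generated by a translation $Tz=z+\lambda$, $\lambda>0$. As in \cite{P} we suppose that $\Gamma\neq\Gamma_\infty$. Torsion and infinite area are allowed. We set $Y=\Gamma\backslash\h$ and $SY=\Gamma\backslash S\h$, and let $\pi\colon S\h\to SY$ be the projection.

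\subsection{The Ford tessellation}
For $p\in\Gamma\infty$ choose $g=\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]\in\Gamma$ with $gp=\infty$ and set $\height_p(z)=\Ima gz$. This does not depend on the choice of $g$. The \emph{tile} of $p$ is the closed set
\[
K_p=\{z\in\h\mid \height_p(z)\geq\height_q(z)\text{ for all }q\in\Gamma\infty\}.
\]
We have $hK_p=K_{hp}$ for $h\in\Gamma$, and we abbreviate $K=K_\infty$.

If $p\neq\infty$, then $p=-d/c$ and $\height_p(z)=\Ima z/|cz+d|^2$. The semicircle $S_p=\{z\in\h\mid |cz+d|=1\}$ is the \emph{isometric sphere} with center $p$. Thus $K$ is the convex set of points that lie inside no isometric sphere, and $K\cap K_p=K\cap S_p$. If this intersection has more than one point, we call it the \emph{side of $K$ with center $p$}, and we call $S_p$ \emph{relevant}.

The next statement says that the Ford domain $K\cap\{0\leq\Rea z\leq\lambda\}$ is a locally finite fundamental polygon with finitely many sides. See \cite{Ford} and \cite[Chapter~9 and Theorem~10.1.2]{Beardon}.

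\begin{prop}\label{ford}
The tiles cover $\h$, each compact subset of $\h$ meets only finitely many tiles, and $K$ has only finitely many sides modulo $\Gamma_\infty$.
\end{prop}

Hence $K$ is the part of $\h$ on and above the upper envelope of $\R$ and the relevant spheres. This envelope is the graph of a continuous $\lambda$-periodic function. It consists of the sides and possibly of nondegenerate compact intervals in $\R$, the \emph{boundary intervals}, with finitely many pieces per period. An endpoint of a side is an \emph{inner vertex} if it lies in $\h$, and an \emph{infinite vertex} if it lies in $\R$. The set $\bg K$ is made up of $\infty$, the infinite vertices and the boundary intervals.

For $z\in\h$ let
\[
N(z)=\{p\in\Gamma\infty\mid z\in K_p\}.
\]
This set is finite and nonempty, and $N(gz)=gN(z)$ for $g\in\Gamma$.

\begin{lemma}\label{local}
\begin{enumerate}[{\rm (i)}]
\item If $z$ lies vertically and strictly above a point $w\neq\infty$ of $K\cup\bg K$, then $N(z)=\{\infty\}$. Moreover, $\bg K\cap\Gamma\infty=\{\infty\}$.
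\item Suppose that $N(z)=\{\infty,p_1,\dots,p_k\}$ with $p_1<\dots<p_k$. If $k=1$, then $z$ is an interior point of the side with center $p_1$. If $k\geq2$, then $z$ is an inner vertex, and the sides to its left and right have the centers $p_1$ and $p_k$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For each element of $\Gamma$ with $c\neq0$ we have $|cz+d|>|cw+d|\geq1$. In particular, $w\neq-d/c$.

(ii) A small neighborhood of $z=x+iy$ meets no further tile. In it, $K$ is therefore bounded by the upper envelope of $S_{p_1},\dots,S_{p_k}$. The slope of $S_p$ at $z$ is $(p-x)/y$. So $S_{p_1}$ is on top to the left of $z$, and $S_{p_k}$ is on top to the right.
\end{proof}

\subsection{Symbolic dynamics}
We use the notions of \cite[Section~2.3]{P}. Let $\wh C\subseteq SY$. The \emph{intersection times} of a geodesic $\wh\gamma$ on $Y$ are the $t\in\R$ with $\wh\gamma'(t)\in\wh C$. Given a measure $\mu$ on the space of geodesics on $Y$, we call $\wh C$ a \emph{cross section} with respect to $\mu$ if
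\begin{enumerate}[(C1)]
\item for $\mu$-almost every geodesic, the intersection times are unbounded above and below, and
\item for every geodesic, each intersection time is isolated.
\end{enumerate}
It is \emph{strong} if the property in (C1) holds for every geodesic that intersects $\wh C$. The \emph{first return map} $R$ moves $\wh v\in\wh C$ along its geodesic to the next intersection, if there is one. It is injective. A \emph{set of representatives} is a subset of $S\h$ which $\pi$ maps bijectively onto $\wh C$.

Suppose that each element of $\wh C$ carries a label from an alphabet $\Sigma$. The \emph{coding sequence} of $\wh v$ is the sequence $(s_n)$ of the labels of $R^n\wh v$, for those $n\in\Z$ for which this vector exists. Thus $R$ acts on coding sequences as the left shift $\sigma$. If $\wh C$ is strong and distinct vectors have distinct coding sequences, then the set $\Lambda\subseteq\Sigma^\Z$ of these sequences, together with $\sigma$, is a \emph{symbolic dynamics} for the geodesic flow.

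A \emph{generating function for the future part} of $(\Lambda,\sigma)$ consists of a set $\DS=\bigsqcup_{s\in\Sigma}D_s\subseteq\R$, a map $F\colon\DS\to\DS$, and a map $\iota\colon\Lambda\to\DS$ depending only on $(s_n)_{n\geq0}$, such that $F(\iota((s_n)))\in D_{s_1}$ for all $(s_n)\in\Lambda$.

\section{The construction}\label{sec_sketch}

In this section we define the cross section and compare it with that of \cite{P}.

\subsection*{Walls, cells and the cross section}
Run through the envelope from left to right. Whenever a side is passed, note its center, and whenever an infinite vertex is passed, note this vertex. This produces a sequence $(a_j)_{j\in\Z}$ in $\R$. Two consecutive terms $a_j,a_{j+1}$ are
\begin{enumerate}[(a)]
\item the centers of two sides which meet in an inner vertex $v$, or
\item the center of a side and an infinite vertex of this side, in some order, or
\item the endpoints of a boundary interval.
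\end{enumerate}
In each case $a_j<a_{j+1}$. In case~(a) this is Lemma~\ref{local}(ii), and in case~(b) it holds because the center of a semicircle lies between its endpoints. The set $P=\{a_j\mid j\in\Z\}$ is $\lambda$-periodic, with finitely many points per period.

\begin{defi}
Let $W_j$ be the vertical line over $a_j$. Let $B_j$ be
\begin{enumerate}[(a)]
\item the open ideal polygon with vertex set $N(v)$,
\item the open ideal triangle with vertices $a_j$, $a_{j+1}$, $\infty$,
\item the open strip between $W_j$ and $W_{j+1}$,
\end{enumerate}
according to the three cases. The $\Gamma$-translates of the $W_j$ are the \emph{walls}, and those of the $B_j$ are the \emph{cells}. Let $\BS$ be the union of all walls, let $\CS$ be the set of unit tangent vectors that are based on a wall and not tangent to it, and put
\[
\wh\CS=\pi(\CS),\qquad \bd=\bigcup_{g\in\Gamma}g\,\bg K.
\]
Let $\NIC$ be the set of geodesics on $Y$ whose lifts have at least one endpoint in $\bd$, and let $\wh\CS_\st$ be the set of vectors in $\wh\CS$ whose geodesic is not in $\NIC$.
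\end{defi}

Each cell is convex and bounded by finitely many lines, its \emph{edges}. The vertical edges of $B_j$ are $W_j$ and $W_{j+1}$; in case~(a) this is again Lemma~\ref{local}(ii). Every wall and every edge has an endpoint in $\Gamma\infty$.

\begin{example}
For $\PSL_2(\Z)$ we have $P=\Z$, and the cells are the Farey triangles. For $\Gamma_0(2)$ the centers of the sides form $\frac12+\Z$ and the infinite vertices form $\Z$, so that $P=\frac12\Z$.
\end{example}

\begin{example}
In \cite[Section~3]{P}, the Ford domain of the group generated by
\[
\begin{bmatrix}1&17/11\\0&1\end{bmatrix},\qquad
\begin{bmatrix}18&-5\\11&-3\end{bmatrix},\qquad
\begin{bmatrix}3&-1\\10&-3\end{bmatrix}
\]
is determined and seen to violate \eqref{A}. From it we read off
\[
P=\left\{\tfrac2{11},\tfrac3{11},\tfrac3{10},\tfrac23,1,\tfrac43,\tfrac{18}{11}\right\}+\tfrac{17}{11}\Z,
\]
where $\frac2{11}$ and $1$ are infinite vertices. The sides with centers $\frac3{11}$ and $\frac3{10}$ meet in a vertex with real part $\frac{14}{55}<\frac3{11}$. So this vertex lies outside its own cell, and the cell cannot be obtained by gluing pieces around the vertex.
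\end{example}

\subsection*{Relation to the cross section of Pohl}
Suppose that \eqref{A} holds. The cross section in \cite[Sections~3 and~6]{P} is based on the $\Gamma$-translates of the vertical lines over the infinite vertices and of the vertical rays issuing from the highest points of the relevant spheres. Let $m$ be the highest point of a relevant sphere $S_p$, and let $gp=\infty$. Then $gm$ is the highest point of the relevant sphere $S_{g\infty}$, and $g$ maps the segment from $m$ down to $p$ onto the vertical ray issuing from $gm$. Hence the union of these translates is $\BS$, and the two cross sections coincide.

The set $\bd$ of \cite{P} is the union of the geodesic boundaries of all translates of the cells defined there. Those cells are finite unions of translates of precells, every precell occurs up to translation, and the precells subdivide $K$. Hence $\bd$, $\NIC$ and $\wh\CS_\st$ also have the same meaning as in \cite{P}. These comparisons are not used in the proofs below.

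\section{Walls and cells in $\h$}\label{sec_walls}

We show that the walls cut $\h$ into the cells. The first lemma allows us to move any point of $\Gamma\infty$ to $\infty$.

\begin{lemma}\label{vertical}
Every wall with endpoint $\infty$ is one of the $W_j$. Every cell $B$ with $\infty\in\bg B$ is one of the $B_j$.
\end{lemma}

\begin{proof}
Let the wall be $gW_j$ or the cell be $gB_j$, so that $p=g^{-1}\infty$ lies in $\bg W_j$ or $\bg B_j$. If $p=\infty$, the claim follows by periodicity. Otherwise $p\notin\bg K$ by Lemma~\ref{local}(i), which excludes cells of type~(c). For a wall or a cell of type~(b), the point $p$ must be the center of the side in question. Then $g$ maps this side $K\cap K_p$ onto $K_{g\infty}\cap K$, which is a side with center $g\infty$, and it maps endpoints to endpoints. This gives the claim. For a cell of type~(a), the set $gN(v)=N(gv)$ contains $\infty$ and at least two more points. So $gv$ is an inner vertex by Lemma~\ref{local}(ii), and $gB_j$ is its polygon.
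\end{proof}

\begin{prop}\label{walls}
Distinct walls are disjoint, and each compact subset of $\h$ meets only finitely many walls. In particular, $\BS$ is a closed totally geodesic submanifold of $\h$.
\end{prop}

\begin{proof}
We claim that the endpoints of each wall $W$ are joined by an arc $W^*$ in $\h$ such that
\begin{equation}\label{bent}
N(z)\subseteq\bg W\qquad\text{for all }z\in W^*.
\end{equation}
It suffices to consider $W=W_j$. If $a_j$ is an infinite vertex, then $W^*=W$ will do by Lemma~\ref{local}(i). If $a_j=p$ is the center of a side, pick an interior point $w$ of this side and let $W^*$ consist of the geodesic rays from $w$ to $\infty$ and from $w$ to $p$. By Lemma~\ref{local} we have $N(w)=\{\infty,p\}$, and $N(z)=\{\infty\}$ on the rest of the first ray. Moving $p$ to $\infty$ shows that $N(z)=\{p\}$ on the rest of the second ray. This proves the claim.

If two distinct walls met, their four endpoints would be distinct and would alternate on the circle $\bg\h$. By the Jordan curve theorem, the two arcs would have a common point $z\in\h$. Then \eqref{bent} gives $N(z)=\emptyset$, which is impossible.

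Let the \emph{core} of a wall $W$ be the set of its points that lie in no tile $K_p$ with $p\in\bg W$. If an endpoint of $W$ is not in $\Gamma\infty$, the core is empty. Otherwise it is relatively compact in $\h$, because $K$ contains all points of large imaginary part and hence $K_p$ contains the end of $W$ at $p$. There are finitely many orbits of walls and $\Gamma$ acts properly discontinuously, so a compact set $Q$ meets the cores of only finitely many walls. Any other wall that meets $Q$ ends in one of the finitely many $p$ with $K_p\cap Q\neq\emptyset$. For each such $p$, only finitely many walls ending in $p$ meet $Q$, since moving $p$ to $\infty$ turns them into lines $W_j$.
\end{proof}

\begin{prop}\label{cells}
The edges of the cells are walls, and the cells are the connected components of $\h\smallsetminus\BS$. The union of the sets $\bg B$ over all cells $B$ is $\bd$.
\end{prop}

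\begin{proof}
Given an edge of a cell, move one of its endpoints to $\infty$ by an element of $\Gamma$. By Lemma~\ref{vertical} the edge becomes a vertical edge of some $B_j$. So it is a wall.

Suppose that a wall meets a cell. By Proposition~\ref{walls} it meets no edge of this cell, so it is contained in the cell. Moving one of its endpoints to $\infty$, we obtain a vertical wall inside some $B_j$, that is, strictly between $W_j$ and $W_{j+1}$. This contradicts Lemma~\ref{vertical}. Hence each cell is a component of $\h\smallsetminus\BS$.

Each wall borders a cell on either side, because $W_j$ borders $B_{j-1}$ and $B_j$. Therefore a shortest segment from a point $z\notin\BS$ to $\BS$ meets a cell before it ends, and $z$ lies in this cell. The last statement follows from $\bg K\subseteq\bigcup_j\bg B_j\subseteq\bg K\cup\Gamma\infty$.
\end{proof}

\section{Geometric symbolic dynamics}\label{sec_geom}

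From now on, a \emph{half-plane} is one of the two components of the complement of a wall. For a half-plane $H$ let $I(H)$ be the interior of the arc $\bg H$, let $J(H)=\bg\h\smallsetminus\bg H$, and let $\CS(H)$ be the set of unit vectors that are based on the wall of $H$ and point into $H$. Then $\CS$ is the disjoint union of the sets $\CS(H)$, and
\begin{equation}\label{ends}
\CS(H)\to I(H)\times J(H),\qquad v\mapsto\big(\gamma_v(\infty),\gamma_v(-\infty)\big),
\end{equation}
is a bijection. If $\gamma'(t)\in\CS(H)$, we say that $\gamma$ has a \emph{crossing} at time $t$ and \emph{enters} $H$. The intersection times of a geodesic on $Y$ with $\wh\CS$ are the crossing times of any of its lifts. Since the walls are disjoint, we have the following nesting property.
\begin{equation}\tag{N}\label{N}
\begin{minipage}{0.8\textwidth}
After entering $H$, a geodesic $\gamma$ enters exactly the half-planes $H'\subsetneq H$ with $\gamma(\infty)\in I(H')$, and it does so in decreasing order.
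\end{minipage}
\end{equation}

\subsection{The cross section}

\begin{prop}\label{times}
The crossing times of a geodesic $\gamma$ on $\h$ have no accumulation point in $\R$. They are unbounded above if and only if $\gamma(\infty)\notin\bd$, and unbounded below if and only if $\gamma(-\infty)\notin\bd$. There is no crossing at all if and only if both endpoints of $\gamma$ lie in $\bg B$ for a single cell $B$.
\end{prop}

\begin{proof}
A geodesic crosses each wall at most once, so the first statement follows from Proposition~\ref{walls}. By Proposition~\ref{cells}, a line or an open ray has no crossing if and only if it lies in the closure of a cell. As cells are convex, this proves the last statement. It also shows that $\gamma(\infty)\in\bd$ if the crossing times are bounded above.

Conversely, let $\gamma(\infty)\in\bg B$ for a cell $B$, and pick $z\in B$. If $\gamma$ enters $H$ at a positive time, then $\gamma(\infty)\in I(H)$. So $B$ meets $H$ and is therefore contained in $H$. Since $\gamma(0)\notin H$, the wall of $H$ meets the compact segment from $\gamma(0)$ to $z$. Only finitely many walls do so. For negative times reverse $\gamma$.
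\end{proof}

\begin{thm}\label{cross}
Let $\mu$ be a measure on the space of geodesics on $Y$. The set $\wh\CS$ is a cross section with respect to $\mu$ precisely when $\mu(\NIC)=0$. In this case, $\wh\CS_\st$ is the largest strong cross section contained in $\wh\CS$.
\end{thm}

\begin{proof}
By Proposition~\ref{times}, (C2) holds and the geodesics that fail the property in (C1) are exactly those in $\NIC$. Thus a strong cross section in $\wh\CS$ contains no vector of a geodesic in $\NIC$. Removing these vectors does not change the intersection times of the other geodesics.
\end{proof}

\subsection{Sets of representatives}
Call a half-plane \emph{vertical} if its wall is vertical.

\begin{lemma}\label{free}
For each half-plane $H$ there is exactly one $g\in\Gamma$ such that $gH$ belongs to the finite list
\[
\{\Rea z>a\},\ \ a\in P\cap[0,\lambda);\qquad
\{\Rea z<a\},\ \ a\in[0,\lambda)\text{ an infinite vertex}.
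\]
In particular, $\Gamma$ acts freely on the half-planes, with finitely many orbits.
\end{lemma}

\begin{proof}
Orient the wall of $H$ so that $H$ lies to its right. By Lemmas~\ref{vertical} and~\ref{local}(i), $gH$ has the first form, with some $a\in P$, if and only if $g$ maps the terminal point to $\infty$. It has the second form, with some infinite vertex $a$, if and only if the terminal point is not in $\Gamma\infty$ and $g$ maps the initial point to $\infty$. Exactly one of the two is possible, and it determines the coset $\Gamma_\infty g$. The condition $a\in[0,\lambda)$ then determines $g$.
\end{proof}

Fix \emph{any} family $(H_\alpha)_{\alpha\in A}$ of vertical half-planes which contains exactly one member of each orbit. The set $A$ is finite, and every half-plane equals $gH_\alpha$ for a unique pair $(\alpha,g)\in A\times\Gamma$, its \emph{name}. Put $I_\alpha=I(H_\alpha)$ and $J_\alpha=J(H_\alpha)$, which are open half-lines in $\R$, and $\CS'_\alpha=\CS(H_\alpha)$. By uniqueness of names,
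\[
\CS'=\bigsqcup_{\alpha\in A}\CS'_\alpha
\]
is a set of representatives for $\wh\CS$.

\begin{remark}
Half-planes correspond to pairs of a cell and one of its edges. The choices $\mathbb A$, $\mathbb S$, $\mathbb T$ in \cite[Section~7]{P} amount to picking one cell from each orbit, picking one edge from each orbit of its stabilizer, and translating each such pair so that the edge becomes vertical. Hence all sets of representatives considered in \cite[Sections~8 and~9]{P} are covered here.
\end{remark}

\subsection{Coding sequences}
For $v\in\CS'$, the \emph{label} of $v$ and of $\pi(v)$ is the name of the first half-plane which $\gamma_v$ enters at a positive time. If there is none, the label is the symbol $\eps$.

Let $B(\alpha)$ be the cell in $H_\alpha$ which borders the wall of $H_\alpha$. Each of its other edges bounds one half-plane disjoint from $B(\alpha)$. Let $\Sigma(\alpha)$ be the finite set of the names of these half-planes. Removing their closures from $H_\alpha$ leaves $B(\alpha)$, and hence
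\begin{equation}\label{partition}
I_\alpha=\big(I_\alpha\cap\bg B(\alpha)\big)\sqcup\bigsqcup_{(\alpha',g)\in\Sigma(\alpha)}gI_{\alpha'}.
\end{equation}

\begin{lemma}\label{shrink}
If $H^1\supsetneq H^2\supsetneq\cdots$ are half-planes, then $\bigcap_nI(H^n)$ contains at most one point.
\end{lemma}

\begin{proof}
The line joining two such points would lie in every $H^n$. A compact segment from a point outside $H^1$ to this line would then meet infinitely many walls.
\end{proof}

\begin{thm}\label{coding}
\begin{enumerate}[{\rm (i)}]
\item The set of labels is the finite set $\{\eps\}\cup\bigcup_\alpha\Sigma(\alpha)$. A vector $v\in\CS'_\alpha$ has the label $(\alpha',g)\in\Sigma(\alpha)$ if $\gamma_v(\infty)\in gI_{\alpha'}$, and the label $\eps$ if $\gamma_v(\infty)\in\bg B(\alpha)$.
\item The maps \eqref{ends} identify $\wh\CS$ with $\bigsqcup_\alpha I_\alpha\times J_\alpha\times\{\alpha\}$, and $R$ with the partial map
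\[
(x,y,\alpha)\mapsto(g^{-1}x,g^{-1}y,\alpha')\qquad\text{for }x\in gI_{\alpha'},\ (\alpha',g)\in\Sigma(\alpha).
\]
\item Let $v\in\CS'$ with $\pi(v)\in\wh\CS_\st$, and let $(s_n)_{n\in\Z}$ be the coding sequence of $\pi(v)$. Then $(s_n)_{n\geq0}$ determines $\gamma_v(\infty)$, and $(s_n)_{n\in\Z}$ determines $v$. Thus the coding sequences of $\wh\CS_\st$ form a symbolic dynamics $(\Lambda_\st,\sigma)$.
\end{enumerate}
\end{thm}

\begin{proof}
For $v\in\CS'_\alpha$, the geodesic $\gamma_v$ runs into $B(\alpha)$, which meets no wall. It leaves this cell into $gH_{\alpha'}$ if and only if $\gamma_v(\infty)\in gI_{\alpha'}$. In this case, $g^{-1}$ maps its tangent vector at the exit point into $\CS'_{\alpha'}$. Together with \eqref{partition}, this proves (i) and (ii).

For (iii) write $s_n=(\alpha_n,h_n)$. Number the crossings of $\gamma_v$ so that the zeroth is at time $0$. Let $H^n$ be the half-plane entered at the $n$-th crossing, and let $g_n$ be the group element in its name. Then $g_n^{-1}$ moves this crossing into $\CS'$, so $g_n^{-1}H^{n+1}$ has the name $s_n$. Hence
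\begin{equation}\label{product}
g_0=\id,\qquad g_{n+1}=g_nh_n,\qquad H^{n+1}=g_{n+1}H_{\alpha_n}\qquad(n\in\Z).
\end{equation}
Thus $(s_n)_{n\geq0}$ determines $H^1\supsetneq H^2\supsetneq\cdots$, and hence $\gamma_v(\infty)$ by Lemma~\ref{shrink}. The whole sequence determines all $H^n$. Lemma~\ref{shrink}, applied to the half-planes opposite to $H^{-1},H^{-2},\dots$, shows that it determines $\gamma_v(-\infty)$. Finally, $H^0$ and the two endpoints determine $v$.
\end{proof}

\begin{cor}\label{periodic}
No periodic geodesic belongs to $\NIC$. Hence the periodic orbits of the geodesic flow on $Y$ correspond bijectively to the periodic orbits of $(\Lambda_\st,\sigma)$. Moreover, each endpoint of a wall is cuspidal or a translate of an endpoint of a boundary interval. If $\Gamma$ is a lattice, it is cuspidal.
\end{cor}

\begin{proof}
A periodic geodesic lifts to the axis of a hyperbolic element $h\in\Gamma$. Suppose that the axis has no crossing. Then it lies in the closure of one or two cells, and $h$ permutes the finitely many half-planes bounded by their edges. So a nontrivial power of $h$ fixes a half-plane, contrary to Lemma~\ref{free}. Hence there is a crossing, and by periodicity the crossing times are unbounded in both directions. Thus no hyperbolic fixed point lies in $\bd$, and the bijection follows from Theorem~\ref{coding}(iii).

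Let $x$ be an endpoint of a wall which is not a translate of an endpoint of a boundary interval. A cell with one edge ending in $x$ then has two such edges. So each wall ending in $x$ has another one on either side, and there are infinitely many. Two of them, oriented towards $x$, are $\Gamma$-equivalent. Hence a nontrivial element of $\Gamma$ fixes $x$, and it is parabolic because $x\in\bd$. A lattice has no boundary intervals, since its Ford domain has finite area.
\end{proof}

\section{Reduction and arithmetic symbolic dynamics}\label{sec_red}

A geodesic on $\h$ may meet $\CS'$ several times, which is why the index $\alpha$ appears in Theorem~\ref{coding}(ii). To dispose of it one keeps only the last of these intersections.

\subsection{The reduced cross section}
Put
\[
\CS'_\rd=\{v\in\CS'\mid\gamma_v'(t)\notin\CS'\text{ for all }t>0\},
\]
and let $\wh\CS_\rd=\pi(\CS'_\rd)$ and $\wh\CS_{\st,\rd}=\wh\CS_\rd\cap\wh\CS_\st$. A crossing is \emph{reduced} if its tangent vector lies in $\Gamma\,\CS'_\rd$. For $\alpha\in A$ set
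\[
I_\alpha^+=\bigcup\{I_{\alpha'}\mid\alpha'\in A,\ H_{\alpha'}\subsetneq H_\alpha\},\qquad I^\rd_\alpha=I_\alpha\smallsetminus I_\alpha^+.
\]
The set $I_\alpha^+$ is empty or a half-line in $I_\alpha$, so $I_\alpha^\rd$ is an interval. By \eqref{N},
\begin{equation}\label{criterion}
\text{a crossing of $\gamma$ into $gH_\alpha$ is reduced}\iff\gamma(\infty)\in gI_\alpha^\rd.
\end{equation}
In particular, $\wh\CS_\rd$ is the reduced cross section of \cite[Section~9.1]{P}. Let $L$ be the number of lines $W_j$ in the smallest closed vertical strip that contains the walls of all $H_\alpha$.

\begin{lemma}\label{wait}
Number the crossings of a geodesic consecutively. If there is an $n$-th crossing, then for some $m$ with $n\leq m<n+L$ there is an $m$-th crossing, and it is reduced.
\end{lemma}

\begin{proof}
We may assume that the $n$-th crossing lies in $\CS'$. The geodesic meets $\CS'$ at most $\#A$ times. The last of these crossings, say the $m$-th, is reduced. A wall crossed between the two separates two vertical lines, so it is vertical and lies between them. Hence $m-n+1\leq L$.
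\end{proof}

\begin{thm}\label{redcross}
A geodesic on $Y$ intersects $\wh\CS_\rd$ if and only if it intersects $\wh\CS$. Its intersection times with $\wh\CS_\rd$ are unbounded above, or below, if and only if those with $\wh\CS$ are. Consequently, Theorem~\ref{cross} holds with $\wh\CS_\rd$ and $\wh\CS_{\st,\rd}$ in place of $\wh\CS$ and $\wh\CS_\st$.
\end{thm}

\begin{proof}
This follows from $\wh\CS_\rd\subseteq\wh\CS$, Lemma~\ref{wait} and Proposition~\ref{times}.
\end{proof}

\subsection{Reduced coding sequences and the map on the boundary}
The \emph{reduced label} of $v\in\CS'_\rd$, and of $\pi(v)$, is the name of the half-plane entered at the next reduced crossing of $\gamma_v$, or $\eps$ if there is none. Let $\Sigma_\rd(\alpha)$ be the set of reduced labels other than $\eps$ that occur on $\CS'_\alpha\cap\CS'_\rd$. For $s=(\alpha',g)$ with $gH_{\alpha'}\subsetneq H_\alpha$ put
\begin{equation}\label{pieces}
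D_s(\alpha)=I_\alpha^\rd\cap gI_{\alpha'}^\rd\cap\bigcap_{(\alpha'',h)}hI_{\alpha''}^+,
\end{equation}
where $(\alpha'',h)$ runs through the names with $gH_{\alpha'}\subsetneq hH_{\alpha''}\subsetneq H_\alpha$. There are only finitely many of these, by Proposition~\ref{walls}. Further put $D_\eps(\alpha)=I_\alpha\cap\bg B(\alpha)$.

\begin{thm}\label{arith}
\begin{enumerate}[{\rm (i)}]
\item Each set $\Sigma_\rd(\alpha)$ is finite, and $g\neq\id$ for all $(\alpha',g)\in\Sigma_\rd(\alpha)$.
\item The sets $D_s(\alpha)$, $s\in\Sigma_\rd(\alpha)\cup\{\eps\}$, partition $I_\alpha^\rd$. A vector $v\in\CS'_\alpha\cap\CS'_\rd$ has the reduced label $s$ if and only if $\gamma_v(\infty)\in D_s(\alpha)$. For $s\neq\eps$, the set $D_s(\alpha)$ is an interval whose endpoints are endpoints of walls.
\item The map $\tau\colon\pi(v)\mapsto(\gamma_v(\infty),\gamma_v(-\infty))$, $v\in\CS'_\rd$, is a bijection from $\wh\CS_\rd$ onto the disjoint union
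\[
\wt\DS=\bigsqcup_{\alpha\in A}I_\alpha^\rd\times J_\alpha\subseteq\R^2.
\]
It conjugates the first return map of $\wh\CS_\rd$ to the injective partial map
\[
\wt F(x,y)=(g^{-1}x,g^{-1}y)\quad\text{on }D_s(\alpha)\times J_\alpha,\quad s=(\alpha',g)\in\Sigma_\rd(\alpha),
\]
and it maps $\wh\CS_{\st,\rd}$ onto $\wt\DS_\st=\{(x,y)\in\wt\DS\mid x,y\notin\bd\}$.
\item Theorem~\ref{coding}(iii) holds for $v\in\CS'_\rd$ and reduced labels. Thus $\wh\CS_{\st,\rd}$ yields a symbolic dynamics $(\Lambda_{\st,\rd},\sigma)$, whose periodic orbits correspond bijectively to those of the geodesic flow.
\end{enumerate}
\end{thm}

\begin{proof}
(i) By Lemma~\ref{wait}, the next reduced crossing is the $m$-th for some $1\leq m\leq L$. As in \eqref{product}, the reduced label is $(\alpha_{m-1},h_0\cdots h_{m-1})$, where the $(\alpha_n,h_n)$ belong to the finite alphabet of Theorem~\ref{coding}. Its group element is not $\id$, because $\gamma_v$ does not return to $\CS'$.

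(ii) By \eqref{N} and \eqref{criterion}, the three factors in \eqref{pieces} say that the crossing into $H_\alpha$ is reduced, that the geodesic later has a reduced crossing into $gH_{\alpha'}$, and that no crossing in between is reduced. By Lemma~\ref{wait}, the reduced label is $\eps$ exactly if there is no later crossing at all, that is, if $\gamma_v(\infty)\in D_\eps(\alpha)$. This proves the first two statements. Each set on the right of \eqref{pieces} is empty or a subinterval of $I_\alpha\subseteq\R$ whose endpoints are endpoints of walls. Hence so is their intersection.

(iii) By \eqref{ends} and \eqref{criterion}, $\tau$ maps $\pi(\CS'_\alpha\cap\CS'_\rd)$ onto $I_\alpha^\rd\times J_\alpha$. Two distinct vectors of $\CS'$ with the same pair of endpoints lie on the same geodesic, so the earlier one is not in $\CS'_\rd$. Hence $\tau$ is injective and the union is disjoint. If $v$ has the reduced label $(\alpha',g)$, then $g^{-1}$ moves the next reduced crossing into $\CS'_\rd$, which gives the formula for $\wt F$. This map is injective because the first return map is. The last statement is the definition of $\wh\CS_\st$.

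(iv) The proof of Theorem~\ref{coding}(iii) applies when only the reduced crossings are numbered. Periodic geodesics intersect $\wh\CS_{\st,\rd}$ by Corollary~\ref{periodic} and Theorem~\ref{redcross}.
\end{proof}

In particular, the images of the rectangles $D_s(\alpha)\times J_\alpha$ under $\wt F$ are pairwise disjoint. The future and the past of the reduced coding sequence of any $\wh v\in\wh\CS_\rd$ are read off from the rectangles visited by the $\wt F$-orbit of $\tau(\wh v)$.

\begin{remark}\label{correction}
In \cite[Definition~9.11]{P} the third factor of \eqref{pieces} is absent. It is redundant whenever the sets defined there are pairwise disjoint, but they need not be. For $\Gamma_0(2)$ take $H_1=\{\Rea z>0\}$, $H_2=\{\Rea z>\frac32\}$ and $H_3=\{\Rea z<0\}$. Then $D_{(1,T^2)}(2)=(2,\frac72]$ and $D_{(2,T)}(2)=(\frac72,\infty)$, whereas $I_2^\rd\cap TI_2^\rd=(\frac52,\infty)$.
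\end{remark}

\begin{remark}\label{effective}
All data can be computed in finitely many steps from $T$, the sides of $K$ in one period, and an element $g_p\in\Gamma$ with $g_pp=\infty$ for each of their centers $p$. We extend the latter to all centers by $g_{p+\lambda}=g_pT^{-1}$.

In case~(b), $g_p$ makes the third edge of $B_j$ vertical. In case~(a) let $p=a_{j+1}$. Then $g_pB_j=B_k$, where $a_k=g_p\infty$, and so $g_p^{-1}W_{k+1}$ is the edge of $B_j$ that follows $W_{j+1}$. Repeating this step with $B_k$, we go around $B_j$ until we reach $W_j$. Thus every edge is found as an explicit translate of a vertical wall. A vertical half-plane is moved into the list of Lemma~\ref{free} by at most one $g_p$ and a power of $T$. Doing the same for the $H_\alpha$, we obtain the names, and hence the sets $\Sigma(\alpha)$. Finally, $\Sigma_\rd(\alpha)$ consists of those names $s$, reached from $H_\alpha$ in at most $L$ steps, for which \eqref{pieces} is nonempty.
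\end{remark}

\subsection{The generating function}\label{sec_gen}
The intervals $I_\alpha^\rd$ of the half-planes $H_\alpha$ that open to the right are pairwise disjoint, and likewise for those that open to the left. If we translate the latter far enough by a negative power of $T$, then all $I_\alpha^\rd$ are pairwise disjoint. So the following hypothesis can always be achieved.

\begin{prop}\label{gen}
Suppose that the intervals $I_\alpha^\rd$, $\alpha\in A$, are pairwise disjoint. Put
\[
\DS=\bigcup_{\alpha\in A}I_\alpha^\rd\smallsetminus\bd,\qquad
D_s=\bigcup_{\alpha\colon s\in\Sigma_\rd(\alpha)}D_s(\alpha)\smallsetminus\bd,
\]
and $F(x)=g^{-1}x$ for $x\in D_{(\alpha',g)}$. Let $\iota$ send the reduced coding sequence of $\pi(v)\in\wh\CS_{\st,\rd}$, $v\in\CS'_\rd$, to $\gamma_v(\infty)$. Then $(F,\iota,(D_s))$ is a generating function for the future part of $(\Lambda_{\st,\rd},\sigma)$.
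\end{prop}

\begin{proof}
By Theorem~\ref{arith}(ii) and $D_\eps(\alpha)\subseteq\bd$, the sets $D_s$ partition $\DS$, and $\iota((s_n))\in D_{s_0}$. By \eqref{pieces}, $F$ maps $\DS$ into itself. Theorem~\ref{arith}(iii) gives $F\circ\iota=\iota\circ\sigma$, and by Theorem~\ref{arith}(iv), $\iota$ depends only on $(s_n)_{n\geq0}$.
\end{proof}

\section{Transfer operators}\label{sec_to}

The transfer operator of $F$ with parameter $\beta\in\C$ is
\[
\mathcal L_\beta f(x)=\sum_{u\in F^{-1}(x)}|F'(u)|^{-\beta}f(u),
\]
where $F'$ is the derivative of the M\"obius map that defines $F$ at $u$. In the situation of Proposition~\ref{gen} it is the finite sum
\[
\mathcal L_\beta f(x)=\sum_{\alpha\in A}\ \sum_{s=(\alpha',g)\in\Sigma_\rd(\alpha)}1_{g^{-1}D_s(\alpha)}(x)\,|g'(x)|^\beta f(gx),\qquad x\in\DS.
\]
For an arbitrary choice of representatives, Theorem~\ref{arith} gives the same formula for $\wt F$ on $\wt\DS_\st$, with the sets $g^{-1}(D_s(\alpha)\times J_\alpha)$ and the weights $|g'(x)g'(y)|^\beta$. For $\PSL_2(\Z)$ and the half-plane $\{\Rea z>0\}$ we recover
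\[
\mathcal L_\beta f(x)=f(x+1)+(x+1)^{-2\beta}f\Big(\frac{x}{x+1}\Big),
\]
whose fixed functions are the solutions of the three-term equation of \cite{LZ}.

\end{document}
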